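\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}

\title{Dense cycles from unrestricted rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Martins, Thomass\'e and Trotignon, extending a theorem of Gupta, Kahn and Robertson, showed that minimum degree $k\ge2$ forces a cycle on which $k+1$ vertices have at least $k$ neighbors, and which can be contracted to minimum degree at least $\lceil\frac{k+2}{2}\rceil$ and to average degree at least $\frac23(k+1)$. We give a one-page proof, counting degrees as their proof does: a chord that becomes parallel to an edge of the contracted cycle is kept. We then consider the stronger statement in which such chords are discarded, which their argument does not cover. We prove it for even $k$ and for $k=3$. For odd $k\ge5$, we obtain it with the minimum degree lowered by one.
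\end{abstract}

\section{Introduction}

Large minimum degree forces dense substructures of many kinds, a classical example being a highly connected subgraph~\cite{Mader}. This note is about the case where the substructure must be spanned by a cycle.

\subsection*{Many chords}

Gupta, Kahn and Robertson~\cite{GKR} proved the first item of the theorem below, and K\'ara and Kr\'al'~\cite{KK} gave another proof of the bound on the number of chords. The other two items are due to Dvo\v{r}\'ak, Martins, Thomass\'e and Trotignon~\cite[Theorem~1.1]{DMTT}. Our aim is a short proof of all three.

\begin{theo}\label{th:main}
Every graph $G$ of minimum degree at least $k\ge 2$ has a cycle $C$ with the following properties.
\begin{itemize}
\item At least $k+1$ vertices of $C$ have at least $k$ neighbors on $C$. In particular, $C$ has at least $\frac{(k+1)(k-2)}2$ chords.
\item Contracting some set $X_1\subseteq E(C)$ in $G[V(C)]$ gives minimum degree at least $\lceil\frac{k+2}2\rceil$.
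\item Contracting some set $X_2\subseteq E(C)$ in $G[V(C)]$ gives average degree at least $\frac23(k+1)$.
\end{itemize}
\end{theo}

\subsection*{Dense cyclic minors}

The contracted graphs are called \emph{cyclic minors} in~\cite{DMTT}. The statement there does not say how parallel edges are treated. Its proof identifies parallel chords, and takes the degree of a vertex to be two plus the number of chords at it, even if some of them have become parallel to edges of the cycle. We use the same count in Theorem~\ref{th:main}. The version in which all parallel edges are kept follows at once.

It is natural to ask for the same bounds in the underlying simple graphs. The argument of~\cite{DMTT} does not give this: for $G=K_4$ and $k=3$, its set $X_1$ is a single edge, so only three vertices remain. With some additional work, we prove the following.

\begin{theo}\label{th:simple}
The cycle $C$ of Theorem~\ref{th:main} can be chosen so that, by contracting edges of $C$ in $G[V(C)]$ and passing to the underlying simple graph, one can obtain each of the following:
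\begin{itemize}
\item a graph of average degree at least $\frac23(k+1)$;
\item the graph $K_4$, if $k\ge3$;
\item a graph of minimum degree at least $\lceil\frac{k+1}2\rceil$.
\end{itemize}
\end{theo}

So Theorem~\ref{th:main} holds in full for simple graphs when $k$ is even or $k=3$. For odd $k\ge5$, our minimum degree bound for simple graphs is one less than $\lceil\frac{k+2}2\rceil$, and we have not been able to close this gap. The applications in~\cite[Section~3]{DMTT} need only the first two items of Theorem~\ref{th:simple}.

\subsection*{Lollipops and rotations}

As in~\cite{GKR,DMTT}, we take $C$ to be the cycle of an extremal \emph{lollipop}, that is, of a path with a cycle attached at one end (see Thomason~\cite{Thomason}), and we study the ends of Hamiltonian paths of $G[V(C)]$. The terminology of active paths and vertices, and the two contractions that we compare, are taken from~\cite{DMTT}.

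The difference lies in how the paths are generated. In~\cite{DMTT}, a path may be rotated only if the deleted edge belongs to $C$. To find enough ends under this restriction, two generations of rotations are written out, with cases according to the positions of the chords. We allow all rotations, as P\'osa did~\cite{Posa}. Then the neighborhood of every end injects into the set $A$ of ends, and every path $Q$ that arises satisfies
\[
Q-A=C-A.
\]
One inclusion in this identity controls the contractions. The other supplies the $(k+1)$st vertex of large degree, and replaces the case analysis.

The identity is the observation behind P\'osa's lemma, and we claim no novelty for it. A cycle through all ends and their neighbors was used by Brandt, Broersma, Diestel and Kriesell~\cite{BBDK} to find long cycles. Dragani\'c and Gir\~ao~\cite[Lemma~3.1]{DG} recently used P\'osa's lemma to find two crossing chords when the minimum degree is $10$.

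\subsection*{Outline of the paper}

Section~\ref{sec:proof} is the complete proof of Theorem~\ref{th:main}, which is the conjunction of Lemmas~\ref{l:count} and~\ref{l:contract}. Section~\ref{sec:simple} is needed only for Theorem~\ref{th:simple}. Neither section relies on an outside result. Section~\ref{sec:open} states the remaining question.

\subsection*{Definitions and notations}

The graph $G$ is finite and simple, and $N(u)$ is the neighborhood of $u$ in $G$. A path $Q$ is listed from its first vertex to its last. We write $v^+$ for the successor of $v$ on $Q$, and $aQb$ for the subpath from $a$ to $b$. In the expressions $Q-A$ and $C-A$, paths and cycles are undirected graphs, taken without their chords.

To contract edges of a cycle $C$ is to partition it into subpaths, which we call \emph{blocks}. The resulting \emph{contraction} has the blocks as vertices. Its edges are the uncontracted edges of $C$, called \emph{cycle edges}, and one \emph{chord} for each pair of distinct blocks joined by a chord of $C$. A contraction with $n$ vertices and $q$ chords has average degree $2+2q/n$. A \emph{simple contraction} is the underlying simple graph of a contraction.

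\section{Rotations and dense cycles}\label{sec:proof}

Let $G$ have minimum degree at least $k\ge2$. Choose a longest path $p_1\dots p_s$ and a neighbor $p_j$ of $p_s$, with $j$ minimum over all such choices. All neighbors of $p_s$ lie on the path, so $j\le s-2$. Write $P=c_1\dots c_t$ for $p_j\dots p_s$, and let $C$ be the cycle $c_1\dots c_tc_1$.

Given a path $Q=c_1\dots u$ and a vertex $v\in N(u)$ on $Q$, the \emph{rotation at $v$} produces the path $c_1QvuQv^+$, which has the same vertex set. (If $v^+=u$, nothing changes.) A path is \emph{active} if it arises from $P$ by zero or more rotations. The last vertices of active paths are also called \emph{active}, and $A$ is the set of these vertices. A \emph{gap} is a component of $C-A$. We have $c_1\notin A$ and $c_t\in A$, and rotating $P$ at $c_1$ shows that $c_2\in A$. So $c_1$ is a gap by itself.

\begin{lemma}\label{l:rot}
Let $Q$ be an active path with last vertex $u$. Then:
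\begin{itemize}
\item[(a)] $N(u)\subseteq V(C)$, and $v\mapsto v^+$ is an injection from $N(u)$ to $A$;
\item[(b)] $Q-A=C-A$;
\item[(c)] $u$ has at most one neighbor in each gap.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The path $p_1\dots p_{j-1}c_1Qu$ is a longest path, so it contains $N(u)$. By the choice of $j$, we get $N(u)\subseteq V(Q)=V(C)$. Rotating at $v\in N(u)$ shows that $v^+\in A$.

(b) We obtain $P$ from $C$ by deleting $c_tc_1$, and a rotation only exchanges an edge at the new last vertex for an edge at the old one. All these edges meet~$A$.

(c) By (b), a gap is a subpath of $Q$. By (a), only its last vertex along $Q$ can be adjacent to $u$.
\end{proof}

\begin{lemma}\label{l:count}
At least $k+1$ vertices of $C$ have at least $k$ neighbors on $C$, and $C$ has at least $\frac{(k+1)(k-2)}2$ chords.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:rot}(a), every active vertex has at least $k$ neighbors on $C$, and $|A|\ge k$. So we may assume $|A|=k$. Then, for every active path $Q=c_1\dots u$, the injection $N(u)\to A$ is onto. As $c_1$ is isolated in $C-A=Q-A$, we have $c_1^+\in A$, and hence $c_1\in N(u)$. Thus $c_1$ is adjacent to all $k$ active vertices, and serves as the $(k+1)$st vertex. Each of the $k+1$ vertices meets at least $k-2$ chords, which gives the second claim.
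\end{proof}

For $u\in A$, let $B(u)$ consist of $u$ and the gap that immediately follows it on $C$, if there is one. Let $H_1$ be the contraction with blocks $B(u)$, $u\in A$. Let $H_0$ be the contraction whose blocks are the gaps and the single active vertices.

\begin{lemma}\label{l:contract}
Some contraction has minimum degree at least $\lceil\frac{k+2}2\rceil$, and some contraction has average degree at least $\frac23(k+1)$.
\end{lemma}

\begin{proof}
If $k=2$, contract nothing. Let $k\ge3$. By Lemma~\ref{l:rot}(c), no chord at an active vertex $u$ ends in $B(u)$, and at most two end in any other block of $H_1$. There are at least $k-2$ such chords, so $H_1$ has minimum degree at least $2+\lceil\frac{k-2}2\rceil$.

Suppose $C$ has $\alpha$ chords with two active ends and $\beta$ chords with exactly one. Then $H_1$ has at least $\alpha$ chords, and by Lemma~\ref{l:rot}(c), $H_0$ has at least $\alpha+\beta$. Together they have at least $2\alpha+\beta\ge(k-2)|A|$ chords, and at most $|A|+2|A|$ vertices. So one of them has average degree at least $2+\frac23(k-2)=\frac23(k+1)$.
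\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Simple cyclic minors}\label{sec:simple}

We keep the notation of Section~\ref{sec:proof} and prove Theorem~\ref{th:simple}. For $k=2$ nothing needs to be contracted, so assume $k\ge3$. One more property of rotations limits the chords that can become parallel to cycle edges.

\begin{lemma}\label{l:flank}
Let $R$ be a gap other than $c_1$, and let $a,b$ be the active vertices on either side of it on $C$. Then $ab\notin E(G)$.
\end{lemma}

\begin{proof}
Let $S$ be the subpath of $P$ formed by $a$, $R$ and $b$. Take a shortest sequence of rotations from $P$ to a path $Q$ ending in $\{a,b\}$, say at $a$. By Lemma~\ref{l:rot}(a), it suffices to show that the successor of $b$ on $Q$ lies in $R$. This is clear if $S$ is a subpath of $Q$.

Otherwise some rotation deletes an edge of $S$. A deleted edge contains the new last vertex, so only the final rotation can do so. It is therefore a rotation at a vertex $v\in V(R)$ with successor $a$, in a path containing $S$. That path runs through $S$ from $b$ to $a$, and its part up to $v$ is unchanged in $Q$. So $b$ is again followed by a vertex of $R$.
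\end{proof}

\begin{lemma}\label{l:avg}
Some simple contraction has average degree at least $\frac23(k+1)$.
\end{lemma}

\begin{proof}
Consider the chords counted in the proof of Lemma~\ref{l:contract}. By Lemma~\ref{l:rot}(c), none of the $\alpha+\beta$ chords of $H_0$ is parallel to a cycle edge. By Lemma~\ref{l:flank}, the same holds for the $\alpha$ chords of $H_1$, except for $c_2c_t$ if it is an edge. In that case, split $B(c_t)=\{c_t,c_1\}$ into two blocks, which removes the exception and adds one vertex to $H_1$. Rotating $P$ at $c_2$ shows that $c_3\in A$, so no gap follows $c_2$, and $H_0$ has at most $2|A|-1$ vertices. The two contractions still have at most $3|A|$ vertices in total, and we conclude as before.
\end{proof}

That minimum degree $3$ forces some cycle with two crossing chords follows from work of Thomassen and Toft~\cite{TT}. We need this for the particular cycle~$C$.

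\begin{lemma}\label{l:k4}
Some simple contraction is $K_4$.
\end{lemma}

\begin{proof}
Choose a chord $c_ic_\ell$ with an active end, where $i<\ell$ and $\ell-i$ is minimum. Suppose that $c_{i+1},\dots,c_{\ell-1}$ are all inactive. They then lie in one gap other than $c_1$. This contradicts Lemma~\ref{l:flank} if both ends of the chord are active, and Lemma~\ref{l:rot}(c) if only one is.

So some $c_h$ with $i<h<\ell$ is active. It meets a chord, whose other end is outside $\{c_i,\dots,c_\ell\}$ by minimality. The two chords cross. Partition $C$ into four blocks, each containing one of their ends.
\end{proof}

\begin{lemma}\label{l:min}
Some simple contraction has minimum degree at least $\frac{k+1}2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:k4} we may assume $k\ge5$, so $|A|\ge5$. We start from the underlying simple graph of $H_1$. Let $u\in A$, and let $a$ and $b$ be the previous and next active vertices on $C$. Assume for now that $u\notin\{c_2,c_t\}$ or $c_2c_t\notin E(G)$. By Lemma~\ref{l:flank}, $u$ is not adjacent to $a$ if a gap lies between them, and likewise for $b$. With Lemma~\ref{l:rot}(c), this gives:
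\begin{itemize}
\item[$(*)$] $u$ has exactly one neighbor in the previous block, at most two in its own block and the next one together, and at most two in any other block.
\end{itemize}
Hence $B(u)$ has degree at least $2+\frac{k-3}2=\frac{k+1}2$.

It remains to treat $c_2$ and $c_t$ when they are adjacent. Apply Lemma~\ref{l:rot}(a) to $P$ and to the active path $c_1c_tc_{t-1}\dots c_2$. We find that $c_3,c_{t-1}\in A$, and that every neighbor of $c_t$ is the last vertex of its block. So $B(c_t)$ has degree at least $k-1$, and $B(c_2)=\{c_2\}$. If some block contains exactly one neighbor of $c_2$, then $B(c_2)$ has degree at least $1+\frac{k-1}2$, and we are done.

Otherwise every active neighbor of $c_2$ is followed by a gap, and hence is not adjacent to $c_t$. In particular $c_4\notin A$ and $c_3c_t\notin E(G)$. Also $c_3c_1\notin E(G)$, since otherwise rotating $P$ at $c_2$ and then at $c_1$ gives the path $c_1c_3c_4\dots c_tc_2$, and rotating at $c_3$ makes $c_4$ active.

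Now merge $B(c_t)$ and $B(c_2)$ into the block $B=\{c_t,c_1,c_2\}$. Its degree is at least $k-2\ge\frac{k+1}2$. Every active vertex outside $B$ has at most two neighbors in $B$, the vertex $c_3$ has only one, and the block before $B$ is $\{c_{t-1}\}$. So $(*)$ still holds for all active vertices outside $B$, and their blocks have degree at least $\frac{k+1}2$.
\end{proof}

Lemmas~\ref{l:avg}, \ref{l:k4} and~\ref{l:min} prove Theorem~\ref{th:simple}.

\section{Concluding remarks and open problems}\label{sec:open}

In $(*)$, three neighbors of $u$ may account for only the two blocks next to its own. For even $k$, rounding makes up for this loss. For odd $k$ it does not, if the other $k-3$ neighbors come in pairs, each pair lying in one block. We know no counterexample to the missing case.

\begin{ques}
Let $k\ge5$ be odd. Does every graph of minimum degree at least $k$ have a cycle with a simple contraction of minimum degree at least $\frac{k+3}2$?
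\end{ques}

\end{document}
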